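\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{constr}[thm]{}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ThN}{\mathrm{Th}(\N)}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\PrA}{\mathrm{Pr}}
\newcommand{\Exp}{\mathit{Exp}}
\newcommand{\stru}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A weak exponential violating Fermat's Last Theorem]
{An Elementary Construction of a Weak Exponential Violating Fermat's Last Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03F30 (Primary), 11U10, 03H15, 03C62 (Secondary)}
\keywords{weak arithmetics, nonstandard models, Fermat's Last Theorem}

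\begin{abstract}
Glivick\'y and Kala proved that a model of true arithmetic can carry an exponential $e$ which obeys the usual laws of exponents, and for which Fermat's equation is solved by cofinally many exponents and cofinally many pairwise linearly independent triples. Their proof uses homomorphisms into a semiring of infinite matrices and Balog's theorem on linear equations in primes.

We give a short proof which needs neither. The exponential is given by one explicit formula, and the triples come from the identity $2(1+t)+3(1+6t)=5(1+4t)$. The only number theory used is unique factorization and Euler's congruence. An additional elementary count extends the result to every nonstandard model of Peano arithmetic.
\end{abstract}

\maketitle

\section{Introduction}

Since Wiles proved Fermat's Last Theorem (FLT) \cite{Wil95}, logicians have been asking which axioms the theorem really requires; see \cite{McL10} for a discussion. Negative answers come from models with very little induction. Shepherdson \cite{She64} found a model of open induction in which $x^3+y^3=z^3$ has a positive solution. Ko\l odziejczyk \cite{Kol11} did the same for sharply bounded induction, and Kovalyov \cite{Kov23} for open induction in a language with the power function.

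Glivick\'y and Kala \cite{GK17} showed that FLT can fail even if addition and multiplication satisfy true arithmetic $\ThN$ and only the exponential is weak. They introduced a list $\Exp$ of axioms for a binary function $e$, and constructed a model $\stru{\B}{e}\models\ThN+\Exp$ in which
\begin{equation}\label{eq:fermat}
e(a,n)+e(b,n)=e(c,n)
\end{equation}
holds for an unbounded set of exponents $n$ and an unbounded set of pairwise linearly independent triples $(a,b,c)$. All these solutions lie in a substructure which satisfies Presburger arithmetic and on which $e$ is total.

Their proof has two main ingredients. One is a correspondence between exponentials and homomorphisms into a semiring of infinite matrices indexed by primes. The other is the existence of arbitrarily large prime solutions of $3p+5q=2r$, which they derive from a theorem of Balog \cite{Bal92} in analytic number theory. We know of no other proof in the literature.

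\medskip

The purpose of this paper is to prove the same theorem, including its definability assertions, without these two ingredients (Theorem \ref{thm:main}). In place of the matrices we use a single completely multiplicative function $f$ with $x\mid f(x)$ and $f(f(x))=f(x)^m$, and we put
\[
e(x,mq+k)=f(x)^q\,x^k .
\]
The laws of exponents can be read off from this formula. Balog's theorem is avoided by the observation that primality plays no essential role: $f$ can be made constant on any set of \emph{pairwise coprime} numbers greater than $1$ which is finite in the sense of $\B$. Long arithmetic progressions of pairwise coprime numbers are easy to write down, and one such progression supplies all the triples.

\medskip

This proof uses a countable model, which suffices for the theorem, and obtains unboundedness by scaling the triples. The construction in \cite{GK17} gives more than the statement records: it works in every nonstandard model of $\ThN$, and its triples remain unbounded after common factors are removed. In Section \ref{sect:arbitrary} we recover both features by a short count, and do so for every nonstandard model of Peano arithmetic. That section is not needed for Theorem \ref{thm:main}.

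\medskip

Several ideas are taken from \cite{GK17}. These are the use of exponents at a standard distance from highly divisible numbers, averaging over blocks (there, blocks of primes), the deduction of \eqref{eq:fermat} from $a+b=c$, and the use of Euler's congruence to make $e$ total on the substructure. The coprime progression in Section \ref{sect:violation} is the one from G\"odel's coding of sequences \cite{God31}, and the count in Section \ref{sect:arbitrary} is the classical one for squarefree numbers. We do not revisit the other results of \cite{GK17}, namely the classification of exponentials and the consequences of the ABC conjecture.

\section{Preliminaries}

The symbols $\N$ and $\Z$ always denote the standard natural numbers and the standard integers. The universe of a structure $\B$ is $B$, and ``definable'' allows parameters.

\begin{constr}
{\bf Arithmetical theories.}
We work in a nonstandard model $\B$ of Peano arithmetic $\PA$, in the language $\langle 0,1,+,\cdot,\leq\rangle$, and adjoin negative numbers and fractions when convenient. Primes, factorials, powers $x^y$, and products and sizes of coded sets are understood in the sense of $\B$. Unique factorization, Euler's congruence and the Chinese remainder theorem hold in $\B$, and the restriction of a definable function to a bounded interval is coded in $\B$. See \cite{Kay91} for background.

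We write $\Omega(x)$ for the number of prime factors of $x$, counted with multiplicity. A definable choice of positive values $f(p)$ at the primes extends to a definable \emph{completely multiplicative} function $f(\prod p^{a_p})=\prod f(p)^{a_p}$ on the positive fractions. Such a function commutes with coded products, and hence with powers.

Presburger arithmetic $\PrA$ is the theory of $\langle\N,0,1,+,\leq\rangle$. Its models are the non-negative parts of ordered abelian groups with least positive element $1$ which admit division with remainder by every standard positive integer.
\end{constr}

\begin{constr}
{\bf Exponentials.}
Following \cite{GK17}, we write $\stru{\B}{e}\models\Exp$ if
\begin{enumerate}
\item[(e0)] $e:B\times A\to B$, where $\A$ is a substructure of $\B$ and $\A\models\PrA$,
\end{enumerate}
and the following hold for all $x\in B$, $y,z\in A$ and all sequences $(x_i)_{i<l}$ coded in $\B$:
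\begin{enumerate}
\item[(e1)] $e(x,y)=1$ if and only if $x=1$ or $y=0$;
\item[(e2)] if $x\neq0$, then $e(x,y)\neq0$;
\item[(e3)] $e(x,1)=x$;
\item[(e4)] $e(x,y+z)=e(x,y)\,e(x,z)$;
\item[(e5)] $e(\prod_{i<l}x_i,y)=\prod_{i<l}e(x_i,y)$;
\item[(e6)] $e(e(x,y),z)=e(x,yz)$;
\item[(e7)] the restriction of $e(\cdot,y)$ to any interval $[0,b)$ is coded in $\B$.
\end{enumerate}
\end{constr}

\section{General construction}\label{sect:general}

Throughout this section we fix a nonstandard model $\B\models\PA$ and a nonstandard $d\in B$, and we put $m=(d!)^2$.

The idea is as follows. We group pairwise coprime numbers into blocks, and build a substitute $f$ for the $m$-th power which sends each member of a block to the $m$-th power of the geometric mean of that block. Taking means twice has the same effect as taking them once, and this will give (e6).

\begin{constr}
{\bf The exponents.}
In the ring $B\cup-B$, let
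\[
O=\{q:\ m^n\mid q\text{ for all }n\in\N\},\qquad A=(O+\Z)\cap B .
\]
Then $O$ is an ideal with $O\cap\Z=\{0\}$. It is unbounded, as it contains all multiples of $m^d$.
\end{constr}

\begin{lm}\label{lm:A}
The set $A$ is the universe of a substructure $\A\models\PrA$ of $\B$. Every $y\in A$ can be written uniquely as $y=mq+k$ with $0\leq q\in O$ and $k\in\Z$.
\end{lm}

\begin{proof}
Since $O$ is an ideal, $O+\Z$ is a subring. Moreover, $O$ is closed under division by any divisor of $m$. Every standard $j>0$ is such a divisor, so division with remainder by $j$ in $O+\Z$ reduces to that in $\Z$. Division by $m$ gives the form $mq+k$, which is unique because $O\cap\Z=\{0\}$. Finally $q\geq0$, since a negative element of $O$ lies below all of $\Z$.
\end{proof}

\begin{constr}
{\bf Blocks.}
A \emph{system of blocks} is a definable set $U\subseteq B$ of pairwise coprime numbers greater than $1$, with a definable partition into coded sets $C$, called blocks, such that the following hold. Here $N_C$ denotes the product of the members of $C$.
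\begin{enumerate}
\item[(B1)] Every prime divides a (necessarily unique) member of $U$.
\item[(B2)] $|C|\leq d$ for every block $C$, and $\Omega(u)\leq d$ for every $u\in U$.
\item[(B3)] Some block $C_0$ contains $2$, $3$ and $5$, and all primes $p\leq d$ divide $N_{C_0}$.
\end{enumerate}
Given such a system, let $f$ be the completely multiplicative function with
\[
f(p)=N_C^{\,m/(|C|\,\Omega(u))}\qquad\text{whenever the prime $p$ divides $u\in C$.}
\]
The exponent is a positive integer of $\B$ by (B2).
\end{constr}

\begin{lm}\label{lm:f}
The function $f$ is constant on each block. For $0<x\in B$ we have $x\mid f(x)$ and $f(f(x))=f(x)^m$.
\end{lm}

\begin{proof}
Multiplying over the $\Omega(u)$ prime factors of $u\in C$ gives $f(u)=N_C^{m/|C|}$, which depends only on $C$. Multiplying over $u\in C$ then gives $f(N_C)=N_C^m$. For a prime $p\mid N_C$, the value $f(p)$ is a positive power of $N_C$, so $p\mid f(p)$ and $f(f(p))=f(p)^m$. Both relations pass to products.
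\end{proof}

We now define $e:B\times A\to B$ by $e(0,0)=1$, $e(0,y)=0$ for $y>0$, and
\begin{equation}\label{eq:e}
e(x,mq+k)=f(x)^q\,x^k\qquad\text{for }x>0,
\end{equation}
with $q,k$ as in Lemma \ref{lm:A}. The value lies in $B$ even if $k<0$, for then $q$ is nonstandard and $x^{|k|}$ divides $f(x)^q$.

\begin{pro}\label{pro:exp}
We have $\stru{\B}{e}\models\Exp$. For each $y\in A$ the function $e(\cdot,y)$ is definable in $\B$, and $e$ is definable in $\stru{\B}{\mathcal N}$, where $\mathcal N$ is a predicate for the standard numbers.
\end{pro}

\begin{proof}
Axiom (e0) is Lemma \ref{lm:A}. For fixed $y$, formula \eqref{eq:e} defines $e(\cdot,y)$ from $f$ and the parameters $q,k$, and this gives (e7). The sets $\Z$ and $O$ are definable from $\mathcal N$. Hence so are $A$, the map $y\mapsto(q,k)$, and $e$.

The remaining axioms are trivial when a base is $0$, so let all bases be positive. Then (e2)--(e5) and the ``if'' part of (e1) are immediate from \eqref{eq:e}. If $y>0$, then $e(x,y)=x\,e(x,y-1)$, which gives the ``only if'' part.

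For (e6), let $y=mq+k$ and $z=mq'+k'$, so that $yz=m(yq'+qk')+kk'$ with $yq'+qk'\in O$. By Lemma \ref{lm:f}, $f(e(x,y))=f(x)^{mq}f(x)^k=f(x)^y$. Therefore
\[
e(e(x,y),z)=f(x)^{yq'}\bigl(f(x)^qx^k\bigr)^{k'}=f(x)^{yq'+qk'}x^{kk'}=e(x,yz).\qedhere
\]
\end{proof}

It remains to see that $e$ restricts to a total operation on $A$.

\begin{lm}\label{lm:closed}
If $x,y\in A$, then $e(x,y)\in A$.
\end{lm}

\begin{proof}
This is clear if $x=0$ or $y$ is standard. So let $x>0$ and $y=mq+k$ with $q>0$. Put $N=N_{C_0}$. Every prime factor of $m$ divides $N$ by (B3), and hence $m\mid N^m$.

\smallskip\noindent
a) Suppose that $x$ and $N$ have a common prime factor. Then $N\mid f(x)$. Since $x\mid f(x)$, the number $e(x,y)$ is a multiple of $f(x)^{q-|k|}$, and so of $N^{mn}$ for every $n\in\N$. Thus $e(x,y)\in O$.

\smallskip\noindent
b) Suppose that $x$ is coprime to $N$. Then $f(x)$ is a product of powers of numbers $N_C$ with $C\neq C_0$, so both $x$ and $f(x)$ are coprime to $m$. Take $j\in\Z$ with $x-j\in O$. A standard prime dividing $j$ would divide both $x$ and $m$, so $j=\pm1$. Let $0<n\in\N$. The totient $\varphi(m^n)=m^n\prod_{p\leq d}(p-1)/p$ divides $m^n\,d!$, and therefore $q$. By Euler's congruence $f(x)^q\equiv1\pmod{m^n}$. As $x$ is invertible modulo $m^n$, it follows that $e(x,y)\equiv j^k\pmod{m^n}$. The sign $j^k$ does not depend on $n$, so $e(x,y)\in O+j^k$.
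\end{proof}

\section{Violation of FLT}\label{sect:violation}

Our solutions of Fermat's equation will be multiples of the triples
\[
\tau(t)=\bigl(2(1+t),\ 3(1+6t),\ 5(1+4t)\bigr),\qquad t\in B,
\]
in which the first two entries add up to the third. For $t\neq t'$ the triples $\tau(t)$ and $\tau(t')$ are linearly independent over the fraction field of $\B$, since
\[
(1+t)(1+6t')-(1+t')(1+6t)=5(t'-t).
\]
In the notation of Section \ref{sect:general}, the exponents will range over the unbounded set
\[
E=\{mq+1:\ 0<q\in O\}\subseteq A .
\]

\begin{lm}\label{lm:fermat}
Suppose that $f(1+t)=f(1+4t)=f(1+6t)$, and let $0<R\in O$. Then $(a,b,c)=R\,\tau(t)$ lies in $A^3$ and satisfies \eqref{eq:fermat} for every $n\in E$.
\end{lm}

\begin{proof}
The entries lie in the ideal $O$. By (B3) and Lemma \ref{lm:f} we have $f(2)=f(3)=f(5)$, so $f(a)$, $f(b)$ and $f(c)$ have a common value $F$. For $n=mq+1$, equation \eqref{eq:fermat} reads $F^qa+F^qb=F^qc$, which holds because $a+b=c$.
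\end{proof}

\begin{constr}
{\bf Construction.}
Let $\B$ be a countable nonstandard model of $\ThN$. Choose a nonstandard $\nu\in B$ and put
\[
u_i=1+i\cdot\nu!\quad(1\leq i\leq\nu),\qquad d=u_\nu .
\]
No $u_i$ has a prime factor $p\leq\nu$. For $i<j$, a common divisor of $u_i$ and $u_j$ divides $ju_i-iu_j=j-i<\nu$. Hence the $u_i$ are pairwise coprime.

Let $C_0$ consist of all the $u_i$ together with the primes $p\leq d$ which divide none of them. Let each prime $p>d$ form a block by itself. Conditions (B1) and (B3) are clear, and (B2) holds because $C_0\subseteq[2,d]$. Section \ref{sect:general} now provides $\A$, $f$ and $e$.

List the positive elements of $O$ as $R_1,R_2,\dots$, with standard indices, and set
\[
T=\{R_i\,\tau(i\cdot\nu!):\ 0<i\in\N\}.
\]
These triples are pairwise linearly independent. They are unbounded in all coordinates simultaneously, because the $R_i$ are unbounded. Lemma \ref{lm:fermat} applies to each of them, since $u_i$, $u_{4i}$ and $u_{6i}$ all belong to $C_0$, on which $f$ is constant.
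\end{constr}

Together with Proposition \ref{pro:exp} and Lemmas \ref{lm:A} and \ref{lm:closed}, this proves the theorem of Glivick\'y and Kala \cite[Theorem 4.8]{GK17}.

\begin{thm}\label{thm:main}\leavevmode
\begin{enumerate}[1)]
\item There are a model $\stru{\B}{e}\models\ThN+\Exp$, an unbounded set $E\subseteq B$, and a set $T\subseteq B^3$ of pairwise linearly independent triples, unbounded in every coordinate, such that
\[
e(a,n)+e(b,n)=e(c,n)\qquad\text{for all $n\in E$ and $(a,b,c)\in T$.}
\]
For each fixed exponent $y$ the function $x\mapsto e(x,y)$ is definable in $\B$. The function $e$ itself is definable in the expansion $\stru{\B}{\mathcal N}$ by a predicate for the standard numbers.
\item This model has a substructure $\stru{\A}{e}$ such that $\A\models\PrA$, $e$ is total on $A$, $E\subseteq A$ and $T\subseteq A^3$. In particular, the quantifier-free statements true in $\stru{\B}{e}$ hold in $\stru{\A}{e}$.
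\end{enumerate}
\end{thm}

\section{Arbitrary models}\label{sect:arbitrary}

Countability was used above only to choose the multipliers $R_i$. To dispense with it, we want Lemma \ref{lm:fermat} to apply to an unbounded set of values $t$. The difficulty is that $\Omega(1+t)$ may then exceed $d$. We therefore cut $1+t$, $1+4t$ and $1+6t$ into equally many pieces, each with few prime factors. Let $\B$ be any nonstandard model of $\PA$. The following lemma is stated and proved inside $\B$.

\begin{lm}\label{lm:count}
For every $r\geq3$ there is a positive multiple $t$ of $30$ such that $1+t$, $1+4t$ and $1+6t$ are pairwise coprime, have no prime factor $p\leq r$, and are each a product of $r$ pairwise coprime factors $u$ with $1\leq\Omega(u)\leq24$.
\end{lm}

\begin{proof}
Let $D$ be the product of the first $4r$ primes, so $D>700$. Divide these primes, in increasing order, into four sets $P_0,P_1,P_4,P_6$ of size $r$; thus $2,3,5\in P_0$. Let $j$ range over $\{1,4,6\}$. By the Chinese remainder theorem, the conditions
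\[
t\equiv0\pmod{p^2}\quad(p\in P_0),\qquad 1+jt\equiv p\pmod{p^2}\quad(p\in P_j)
\]
determine a residue class modulo $D^2$. Consider the $D^3$ members $t$ of this class in $[1,D^5]$.

Each such $t$ is divisible by $30$, and no $1+jt$ has a prime factor in $P_0$, which contains all primes $p\leq r$. The three numbers $1+jt$ are pairwise coprime, because a prime dividing two of them would divide $2t$, $3t$ or $5t$, and hence $t$. So a prime $p\in P_j$ divides $1+jt$ exactly once and does not divide the other two numbers.

Consequently, if $p^2\mid1+jt$ for a prime $p$, then $p\nmid D$. This forces $p>10$, and also $p<D^3/10$, since $1+jt\leq7D^5<(D^3/10)^2$. For given $j$ and $p\nmid D$, the numbers $1+jt$ form a progression with difference $jD^2$ coprime to $p$, so at most $D^3/p^2+1$ of them are divisible by $p^2$. The number of $t$ for which some $1+jt$ is not squarefree is therefore at most
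\[
3\sum_{10<p<D^3/10}\Bigl(\frac{D^3}{p^2}+1\Bigr)\leq3\Bigl(\frac{D^3}{10}+\frac{D^3}{10}\Bigr)<D^3 .
\]

Choose $t$ for which all three numbers are squarefree. Each $1+jt$ has at least $r$ prime factors, namely those in $P_j$. It has fewer than $24r$, since a product of $24r$ distinct primes is at least $D^6>7D^5$. Distribute its prime factors into $r$ non-empty groups of size at most $24$.
\end{proof}

\begin{constr}
{\bf Construction.}
Fix a nonstandard $d\in B$. By recursion on $s$ in $\B$, put $r_0=d$, let $t_s$ be the least $t$ given by Lemma \ref{lm:count} for $r=r_s$, and put $r_{s+1}=1+6t_s$. Then $r_s\leq t_s<r_{s+1}$, so the definable sequence $(t_s)_{s\in B}$ is strictly increasing and hence unbounded. All prime factors of $1+t_s$, $1+4t_s$ and $1+6t_s$ lie in $(r_s,r_{s+1}]$. In particular, they exceed $d$, and no prime occurs for two different values of $s$.

Factor these three numbers as in the lemma, taking the factorizations with least codes. For each $s$ and each $1\leq i\leq r_s$, let the three $i$-th factors form a block. Let $C_0$ be the set of primes $p\leq d$, and let each prime not yet used form a block by itself. This is a system of blocks. Since $f$ is constant on each block, multiplication over $i$ gives
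\[
f(1+t_s)=f(1+4t_s)=f(1+6t_s).
\]
Hence, for any fixed $0<R\in O$, Lemma \ref{lm:fermat} applies to every member of
\[
T=\{R\,\tau(t_s):\ s\in B\}.
\]
The entries of $\tau(t_s)$ are pairwise coprime by Lemma \ref{lm:count}, as $30\mid t_s$.
\end{constr}

Applying the results of Section \ref{sect:general} once more, we obtain the following.

\begin{thm}
Every nonstandard model $\B\models\PA$ has an expansion $\stru{\B}{e}\models\Exp$ for which the remaining assertions of Theorem \ref{thm:main} hold. Moreover, $T$ can be taken to be a fixed multiple of a definable set of triples which have pairwise coprime entries and are unbounded in every coordinate.
\end{thm}

\end{document}
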